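\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\g}{\mathfrak{g}}

\title{Existence of AdS$_2$ horizons with mesonic and baryonic charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric dual of $\mathcal{I}$-extremization computes the entropy of a
supersymmetric AdS$_2\times Y_9$ horizon on the assumption that the supergravity
solution exists. In this paper we remove this assumption for large classes of
fibrations of $M^{1,1,1}$ over a Riemann surface. When the data preserve $SU(3)$ or
$SU(2)\times SU(2)$, we prove that every critical point of the entropy functional
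inside the K\"ahler cone is realized by a smooth solution, which is unique within the
symmetric ansatz. The genus is arbitrary, both mesonic and baryonic fluxes are allowed,
and neither has to be small. We classify the $SU(3)$-invariant horizons, give their
fluxes and entropy in closed form, and find infinitely many with spherical topology.
For any smooth toric fibre we then prove that existence persists when the R-symmetry
vector, the K\"ahler class and the twisting are varied along the critical set. For
$M^{1,1,1}$ this gives solutions for an open set of all four independent magnetic fluxes.
\end{abstract}

\section{Introduction}

The entropy of a magnetically charged supersymmetric black hole in AdS$_4$ can be
obtained by extremizing the topologically twisted index of the dual field theory
\cite{BHZ}. In eleven dimensions the near-horizon region of such a black hole is a
warped product AdS$_2\times Y_9$. It is determined by a transverse K\"ahler metric on
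$Y_9$ which obeys \cite{KP,GK}
\be\label{box}
\Box R=\tfrac12R^2-R_{\mu\nu}R^{\mu\nu},\qquad R>0 .
\ee
This is a nonlinear equation of sixth order in the K\"ahler potential.

A way to compute the entropy without solving \eqref{box} was found in \cite{CGMS}. One
extremizes a functional of the R-symmetry vector and the K\"ahler class. When $Y_9$ is
a fibration of a toric $Y_7$ over a Riemann surface $\Sigma_\g$, this functional follows
from the master volume \cite{GMS1,GMS2,HZ1}. Kim and Kim \cite{KK} worked out
$Y_7=M^{1,1,1}$ in two cases. With mesonic flux they matched the index predicted by
operator counting, and with baryonic flux they matched an explicit solution. They left
open the problem of combining the two. Hosseini and Zaffaroni have since shown that the
extremization takes the form of $\mathcal I$-extremization for arbitrary fluxes and any
toric $Y_7$ \cite{HZ2}. On the field theory side, the large-$N$ limit of chiral quivers
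was studied in \cite{CKKS}, and the entropy function with generic charges on
$Q^{1,1,1}/\mathbb Z_k$ was derived from the index in \cite{micro}.

Extremization is a necessary condition for a horizon, and these works do not show that
it is sufficient. For $M^{1,1,1}$ the known solutions of \eqref{box} are products of
K\"ahler--Einstein metrics, which have no mesonic twisting \cite{GKW,HPZ,ABCMZ}. For
$Q^{1,1,1}$, Hong, Macpherson and Pando Zayas \cite{HMP} studied an ansatz of
cohomogeneity one and found particular solutions with both kinds of charge, one of them
numerically.

A mathematical theory of \eqref{box} has been started recently. Apostolov, Lahdili and
Lee \cite{ALL} gave a moment map interpretation, a Futaki obstruction, and an openness
theorem for varying the cohomology classes on a fixed K\"ahler manifold or orbifold.
With Rochon they obtained new solutions by resolving and blowing up known ones
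\cite{ALLR}. These existence theorems are perturbative, and they do not vary the twisting
of a fibration.

In this work we prove the following two results. A critical point is called
\emph{admissible} if its class lies in the K\"ahler cone, and \emph{realized} if
\eqref{box} has a smooth solution with its data. Precise definitions are given in
sections \ref{sec:setup} and \ref{sec:ext}.

\begin{theorem}\label{thm1}
Let $Y_7=M^{1,1,1}$ and $\g\ge0$. Admissible data which preserve $SU(3)$ or
$SU(2)\times SU(2)$ are realized if and only if they are a critical point of the
entropy functional. The solution is unique within the symmetric ansatz.
\end{theorem}

\begin{theorem}\label{thm2}
Let $Y_7$ be any smooth toric fibre. If an admissible critical point is realized, then
so is every critical point sufficiently close to it. The R-symmetry vector, the
K\"ahler class and the twisting may all vary.
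\end{theorem}

Theorem \ref{thm1} contains both cases of \cite{KK} and allows the two kinds of flux
together. To our knowledge it is the first non-perturbative result showing that the
extremization is sufficient in families for which no explicit metric is known.
Theorem \ref{thm2} adapts the method of \cite{LS,ALL}, and we use it to turn on the
remaining fluxes.

The rest of the paper proceeds as follows. In section \ref{sec:setup} we write
\eqref{box} as a double divergence on the moment polytope. Section \ref{sec:ext}
identifies the extremization with an orthogonality condition on this equation. In
section \ref{sec:one} we prove Theorem \ref{thm1} and classify the $SU(3)$-invariant
horizons. In section \ref{sec:two} we prove Theorem \ref{thm2} and apply it to generic
fluxes. Section \ref{sec:disc} lists what remains open, and two computations are given in
the appendices.

\section{AdS$_2$ solutions from toric fibrations}\label{sec:setup}

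We first recall the eleven-dimensional fields. Let $J$ and $\rho$ be the transverse
K\"ahler and Ricci forms, let $\eta$ be the one-form dual to the R-symmetry vector, with
$d\eta=\rho$, and put $\sigma=R/2$. If \eqref{box} holds, then
\be\label{11d}
ds^2_{11}=L^2\sigma^{-2/3}\left(ds^2(\mathrm{AdS}_2)+\eta^2+\sigma\,ds_8^2\right),\qquad
G_4=L^3\,\mathrm{vol}_{\mathrm{AdS}_2}\wedge\left(d(\eta/\sigma)-J\right)
\ee
is a supersymmetric solution \cite{KP,GK}.

\subsection{The field equation}

Consider torus fibrations over a product of K\"ahler--Einstein spaces $B_I$, with Ricci
forms $\kappa_I\omega_I$:
\be\label{ansatz}
ds^2_8=\sum_Iy_I\,ds^2(B_I)+u_{ij}dx^idx^j+H^{ij}\theta_i\theta_j,\qquad
J=\sum_Iy_I\omega_I+dx^i\wedge\theta_i .
\ee
Here $y_I=c_I+p_I\cdot x$ and $d\theta_i=\sum_Ip_{Ii}\omega_I$. The matrix $u_{ij}$ is the
Hessian of a convex function $u(x)$, and $H^{ij}$ is its inverse. In scalar sums and
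products we count each $I$ with multiplicity $\dim_{\mathbb C}B_I$. Define
\be
P=\prod_Iy_I,\qquad K=P\sum_I\frac{\kappa_I}{y_I},\qquad
Q=\frac{K^2}{P}-P\sum_I\frac{\kappa_I^2}{y_I^2},\qquad
m^i=-\frac{\partial_j(PH^{ij})}{2P}.
\ee
The Ricci form is $\rho=\sum_I\kappa_I\omega_I+d(m^i\theta_i)$ \cite{ACGT2}. The Ricci
endomorphism $r$ therefore consists of the matrix $\partial_jm^i$ and the eigenvalues
$r_I=(\kappa_I+p_I\cdot m)/y_I$. We have
\be\label{sigma}
P\sigma=\partial_i(Pm^i)+K,\qquad |r|^2=\partial_jm^i\partial_im^j+\sum_Ir_I^2,\qquad
P\,\Box f=\partial_i(PH^{ij}\partial_jf).
\ee
Equation \eqref{box} says that $\sigma>0$ and that
\be
\cE\equiv\Box\sigma-\sigma^2+|r|^2
\ee
vanishes. Our starting point is the following identity, derived in appendix \ref{app:div}:
\be\label{div}
P\,\cE=\partial_i\partial_j\left[P\left(\sigma H^{ij}+m^im^j\right)\right]-Q .
\ee

\subsection{Toric data}

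Let $Y_7$ be smooth, with toric data $(1,w_a)$, $a=1,\dots,d$. We write the R-symmetry
vector as $(1,b)$ with $b\in\mathbb R^3$. The magnetic fluxes $\n_a$ determine the
twisting $(\kappa,n)$ through
\be
\sum_a\n_a=\kappa\equiv2-2\g,\qquad n=\sum_a\n_aw_a .
\ee
We take $\Sigma_\g$ to have constant curvature and area $2\pi$, and use it as the only
base factor in \eqref{ansatz}. Then $P=y$ and $Q=0$, with
\be
y=c+p\cdot x,\qquad p=n-\kappa b .
\ee
The coordinates $x$ range over the polytope
\be
\cP=\{x\in\mathbb R^3\,|\,\ell_a(x)\ge0\},\qquad \ell_a=\nu_a\cdot x-\lambda_a,\qquad
\nu_a=w_a-b .
\ee
The K\"ahler parameters of \cite{KK} are $\lambda_a$ and $A=2\pi c$. We call the data
$(b,\lambda,c,n)$ \emph{admissible} if $\cP$ is compact, its faces are dual to those of the
toric diagram, and $y>0$ on $\cP$.

The metric is smooth when $u-\frac12\sum_a\ell_a\log\ell_a$ is smooth on $\cP$ and $u$ has
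positive Hessian on the interior of every face \cite{toric}. Then $H$ is smooth on $\cP$,
and near the $a$-th facet
\be\label{bc}
H\nu_a=O(\ell_a),\qquad \nu_a\cdot H\nu_a=2\ell_a+O(\ell_a^2),\qquad
\nu_a\cdot m=-1+O(\ell_a).
\ee
We say that the data are \emph{realized} if some such $u$ has $\cE=0$ and $\sigma>0$.

This definition makes sense for real $n$, since $\cE$ is a function on the fibre. If
$n\in\mathbb Z^3$, choose connections $A_0$ and $A_i$ on $\Sigma_\g$ with Chern numbers
$\kappa$ and $n_i$. Put $\theta_0=d\varphi_0+A_0$ and
$\theta_i=d\varphi_i+A_i-b_i\theta_0$. Then $\eta=\theta_0+m^i\theta_i$ has $d\eta=\rho$. By
\eqref{bc} it annihilates the circle that shrinks on each facet, so it is smooth. Hence
\eqref{11d} is a regular solution on a compact $Y_9$. Its fluxes are quantized when $N$ and
$N\n_a$ are integers \cite{CGMS,GMS2}.

For $M^{1,1,1}$, an integral change of basis brings the toric data of \cite{KK} to
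\be
w_1=(0,0,-1),\quad w_2=(1,0,0),\quad w_3=(0,1,0),\quad w_4=(-1,-1,0),\quad w_5=(0,0,1).
\ee
The polytope $\cP$ is a triangular prism.

\section{$\mathcal I$-extremization and the field equation}\label{sec:ext}

Let us define
\be
V=\int_\cP y\,d^3x,\qquad V^i=\int_\cP x^iy\,d^3x,\qquad
D=\kappa\frac{\partial}{\partial c}-\sum_a\frac{\partial}{\partial\lambda_a}.
\ee
At fixed $n$, the derivative $\partial/\partial b_i$ sends $\ell_a$ to $-x^i$ and $y$ to
$-\kappa x^i$, while $D$ sends them to $1$ and $\kappa$. For any polynomial $f$ it follows that
\be\label{db}
\frac{\partial}{\partial b_i}\int_\cP fy\,d^3x=-D\int_\cP x^ify\,d^3x .
\ee
The master volume is $\mathcal V=(2\pi)^4b_1^{-1}\mathrm{vol}(\cP)$, where $b_1$ is the
component that we have set to one and $\cP$ is evaluated at $b/b_1$. With \eqref{db}, the
flux conditions of \cite{GMS2,KK} become
\be\label{flux}
\frac{\partial DV}{\partial c}=\hat N\equiv\frac{N}{(2\pi)^4},\qquad
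\frac{\partial DV}{\partial\lambda_a}=\hat N\n_a .
\ee
They imply the constraint $D^2V=0$. The entropy functional is $8\pi^2(2\pi)^5DV$. Since
rescaling $(\lambda,c)$ only changes $N$, we can write it as
\be\label{S}
S=4\pi N^{3/2}\,\frac{DV}{(\partial_cDV)^{3/2}} .
\ee

By a \emph{critical point} we mean a stationary point in $(b,\lambda,c)$ of
$DV-\hat N(c+\sum_a\n_a\lambda_a)$. Equivalently, \eqref{flux} holds and $\partial_bDV=0$.
Because $DV$ is cubic and homogeneous in $(\lambda,c)$, this function equals $-2DV$ on the
solutions of \eqref{flux}. We thus recover the usual prescription, in which one solves
\eqref{flux} and then extremizes over $b$.

The next lemma is the fibred form of the Futaki obstruction of \cite{ALL}.

\begin{lemma}\label{futaki}
For admissible data and any smooth metric \eqref{ansatz} with these data,
\be
\int_\cP\cE\,y\,d^3x=-D^2V,\qquad
\int_\cP x^i\cE\,y\,d^3x=-D^2V^i=\frac{\partial DV}{\partial b_i}.
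\ee
Hence $\cE$ is orthogonal to all affine functions if and only if the data are a critical
point for some $N$ and $\n_a$.
\end{lemma}

\begin{proof}
Write $\det(1+tr)=1+t\sigma+t^2\sigma_2+\dots$, so that $\cE=\Box\sigma-2\sigma_2$. By
\eqref{bc}, for small $t$ the map $x\mapsto x+tm(x)$ is a diffeomorphism from
$\cP(\lambda)$ onto $\cP(\lambda-t)$. Changing variables gives
\be
\int_{\cP(\lambda-t)}f(x)\,(y+t\kappa)\,d^3x=\int_{\cP(\lambda)}f(x+tm)\det(1+tr)\,y\,d^3x .
\ee
At order $t^2$ we find $D^2V=2\int\sigma_2y$ and $D^2V^i=2\int(x^i\sigma_2+m^i\sigma)y$. The
operator $\Box$ is symmetric with weight $y$, and $\Box x^i=-2m^i$. Together with \eqref{db}
this proves the two formulae.

A critical point therefore has $D^2V=D^2V^i=0$. Conversely, suppose that these four
equations hold, and define $\hat N$ and $\n_a$ by \eqref{flux}. Then
$\hat N=D\,\mathrm{vol}(\cP)>0$, and $D^2V=0$ gives $\sum_a\n_a=\kappa$. Invariance of $DV$
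under translations of $x$ gives $\sum_a\n_a\nu_a=p$, which is $\sum_a\n_aw_a=n$.
\end{proof}

In particular, realized data are always critical. We now turn to the converse.

\section{Case I: horizons with non-abelian symmetry}\label{sec:one}

The data for $M^{1,1,1}$ preserve $SU(3)$ if they are invariant under permutations of the
labels $2,3,4$. They preserve $SU(2)\times SU(2)$ if they are invariant under
$2\leftrightarrow4$ and $1\leftrightarrow5$. The baryonic case of \cite{KK} belongs to the
first family, and the mesonic case to the second.

In both families $y$ depends on a single coordinate $z\in[z_-,z_+]$. The symmetric ansatz is
$u=\frac12\sum'\ell_a\log\ell_a+U(z)$, where the sum runs over the permuted facets. The
metric then takes the Calabi form
\be\label{calabi}
ds_8^2=y\,ds^2(\Sigma_\g)+y_1ds^2_1+y_2ds^2_2+\frac{dz^2}{\Theta(z)}+\Theta(z)\,\theta^2 .
\ee
Here $ds^2_{1,2}$ are unit two-spheres. In the $SU(3)$ family $y_1=y_2$, and their sum is
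replaced by the metric on $\mathbb{CP}^2$ with the same Einstein constant. We write
$p=y'$, $p_j=y_j'$ and $m(z_\pm)=\pm\alpha_\pm$. Reading off the facets, we find
\be\label{table}
\begin{array}{c|cccccc}
 & b & z & y_1 & y_2 & \alpha_- & \alpha_+\\ \hline
SU(3) & \beta w_5 & w_5\cdot x & -\lambda_2-\beta z & y_1 & \frac1{1-\beta} & \frac1{1+\beta}\\[2pt]
SU(2)^2 & \beta w_3 & w_3\cdot x & -\lambda_2-(\frac12+\beta)z & -\lambda_1-\beta z &
\frac1{1-\beta} & \frac2{1+2\beta}
\end{array}
\ee
Compactness of $\cP$ requires $\alpha_\pm>0$. In the second family $y_1$ vanishes at $z_+$.

Let $k_\pm$ be the number of the $y_j$ that vanish at $z_\pm$. The proof below uses only
the following properties, which are immediate from \eqref{table}:
\be\label{convex}
y>0,\qquad k_\pm\in\{0,1\},\qquad 1\pm\alpha_\pm p_j\ge0\ \text{ with equality exactly when }\
y_j(z_\pm)=0 .
\ee
The metric is smooth when $\Theta$ is smooth on $[z_-,z_+]$, is positive in the interior, and
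satisfies \cite{ACGT1}
\be\label{smooth}
\Theta(z_\pm)=0,\qquad\Theta'(z_\pm)=\mp\frac{2\alpha_\pm}{k_\pm+1}.
\ee
The Calabi ansatz was used to find explicit solutions of \eqref{box} in \cite{GKW,ALLR}. We
will not assume any special form for $\Theta$.

\subsection{Reduction to a second-order equation}

The metric \eqref{calabi} is the case of \eqref{ansatz} with one coordinate $x=z$. From now on
in this section,
\be
P=y\,y_1y_2,\qquad K=y(y_1+y_2)+\kappa y_1y_2,\qquad Q=2y+2\kappa(y_1+y_2).
\ee
With $F=P\Theta$ we have $m=-F'/(2P)$ and $P\sigma=K-F''/2$. The identity \eqref{div} becomes
\be\label{tau}
P\cE=\tau''-Q,\qquad\tau=F\sigma+Pm^2,\qquad\tau'=F\sigma'-2Km-P'm^2 .
\ee
The values of $\tau$ and $\tau'$ at $z_\pm$ do not depend on $\Theta$. At a critical point,
Lemma \ref{futaki} gives $\int P\cE\,dz=\int zP\cE\,dz=0$. These two conditions say precisely
that there is a cubic polynomial $T$ with
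\be\label{T}
T''=Q,\qquad T(z_\pm)=\alpha_\pm^2P(z_\pm),\qquad
T'(z_\pm)=\left(\mp2\alpha_\pm K-\alpha_\pm^2P'\right)(z_\pm).
\ee
The equation $\cE=0$ is then equivalent to $\tau=T$, that is, to
\be\label{ode}
F\left(K-\tfrac12F''\right)+\tfrac14F'^2=PT .
\ee

\subsection{Positivity}

If $\sigma>0$, then $\tau>0$ in the interior. So $T>0$ is necessary for a solution, in the
same way as positivity of the extremal polynomial in \cite{ACGT1}. In that setting the
condition can fail. Here it holds automatically.

\begin{lemma}\label{pos}
$T>0$ on $(z_-,z_+)$.
\end{lemma}

\begin{proof}
Suppose not. Since $T(z_\pm)\ge0$, the minimum of $T$ is attained at an interior point $z_0$,
where $T'=0$ and $Q\ge0$. We are free to reflect $z\to-z$. If $\kappa\le0$ we arrange that
$Q'\le0$. If $\kappa>0$, then $Q>0$ everywhere and we arrange that $p\le0$. In either case
$Q\ge0$ on $[z_-,z_0]$, so $T'(z_-)\le0$.

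On the other hand, at $z_-$ and with $\alpha=\alpha_-$,
\be
T'/\alpha=2y(y_1+y_2)+2\kappa y_1y_2-\alpha\left(p_1y_2y+p_2y_1y+p\,y_1y_2\right).
\ee
For $\kappa>0$ this is at least $y(y_1+y_2)>0$, because $\alpha p_j\le1$. For $\kappa\le0$ we
use in turn $p\le|\kappa|(p_1+p_2)$, then $\alpha p_j\le1$, and then $Q(z_-)\ge0$:
\begin{align}
T'/\alpha&\ge2y(y_1+y_2)-2|\kappa|y_1y_2-\alpha p_1y_2(y+|\kappa|y_1)-\alpha p_2y_1(y+|\kappa|y_2)
\nonumber\\
&\ge y(y_1+y_2)-4|\kappa|y_1y_2\;\ge\;|\kappa|(y_1-y_2)^2 .
\end{align}
If $y_1y_2>0$, the second inequality is strict by \eqref{convex}. If $y_1y_2=0$, the middle
expression in the last line is $y(y_1+y_2)>0$. Thus $T'(z_-)>0$, a contradiction.
\end{proof}

At an end where a factor collapses we have $K=\mp\alpha_\pm P'$, so \eqref{T} gives
$T'=\alpha_\pm^2P'$ there. Hence
\be
\mu=\sqrt{T/P}
\ee
is smooth and positive on the closed interval, with $\mu(z_\pm)=\alpha_\pm$. Let us define
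\be
s=P\mu,\qquad h_\pm=K\pm s' .
\ee

\begin{lemma}\label{ric}
$h_\pm\ge0$ on $[z_-,z_+]$, and $h_\pm=O(|z-z_\pm|^{k_\pm+1})$ near $z_\pm$.
\end{lemma}

\begin{proof}
Comparing \eqref{tau} with the definition of $\cE$ gives
\be
\left(P'm^2+2Km+T'\right)'=P\left(\sigma^2-|r|^2\right).
\ee
Here $\sigma$ and $r$ are built from $m$ by \eqref{sigma}. The identity holds for any function
$m$, since any $m$ is locally of the form $-F'/(2P)$. Take $m=-\mu$. Then $P\sigma=h_-$. Using
$T=P\mu^2$, the bracket on the left equals $-2\mu h_-$, and it vanishes at $z_-$ by \eqref{T}.
Therefore
\be
(2\mu h_-)'+\frac{h_-}{2\mu P}\,(2\mu h_-)=P|r|^2\ge0,\qquad h_-(z_-)=0 .
\ee
The function $h_-/P$ is smooth on $[z_-,z_+)$, because $k_-\le1$. So is $|r|^2$, because
$1-p_j\mu$ vanishes at $z_-$ whenever $y_j$ does. We may thus read this as a linear equation
for $2\mu h_-$ with continuous coefficients. Its source is non-negative and is
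$O((z-z_-)^{k_-})$, which proves both claims for $h_-$. Reflection gives those for $h_+$.
\end{proof}

\subsection{The solution}

We can now prove Theorem \ref{thm1}.

\paragraph{Existence in the interior.}
In terms of $\phi=\sqrt F$, equation \eqref{ode} reads
\be
-\phi''=\frac{s^2}{\phi^3}-\frac K\phi .
\ee
The function $\sqrt F$ is an upper solution when
$\mathcal N[F]\equiv F(K-\frac12F'')+\frac14F'^2-s^2\ge0$, and a lower solution when
$\mathcal N[F]\le0$. Put
\be
F_-=2\int_{z_-}^zs,\qquad F_+=2\int_z^{z_+}s,\qquad F_0=\epsilon P\,(z-z_-)(z_+-z).
\ee
Lemma \ref{ric} gives $\mathcal N[F_\pm]=F_\pm h_\pm\ge0$. Also
$\mathcal N[F_0]=O(\epsilon P^2)-P^2\mu^2$. For small $\epsilon>0$, therefore, $F_0$ gives a
lower solution and $F_0\le\min(F_-,F_+)$.

We use the standard theorem on lower and upper solutions \cite{DH}. It states that a Dirichlet
problem for $-\phi''=f(z,\phi)$, with $f$ continuous and boundary values between an ordered
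pair of lower and upper solutions, has a solution between them. The upper solution may be
the minimum of two smooth ones. Apply it on compact subintervals that exhaust $(z_-,z_+)$.
The equation bounds $\phi''$ locally uniformly, so a subsequence converges. The limit is a
smooth solution of \eqref{ode} on $(z_-,z_+)$ with
\be\label{bounds}
F_0\le F\le\min(F_-,F_+).
\ee

\paragraph{The sign of the curvature.}
Let $f_\pm=s\pm F'/2$. Then \eqref{ode} gives
\be\label{first}
P\sigma=\frac{f_+f_-}F,\qquad f_-'=\frac{f_+}Ff_--h_-,\qquad f_+'=h_+-\frac{f_-}Ff_+ .
\ee
Suppose that $f_-\le0$ at an interior point. Since $h_-\ge0$, the second equation keeps
$f_-\le0$ from there up to $z_+$. Then $F'\ge2s>0$ on that interval, which is impossible
because $F>0$ and $F\to0$ at $z_+$. Thus $f_->0$, and in the same way $f_+>0$. It follows that
$\sigma>0$ in the interior.

In appendix \ref{app:reg} we show that $\Theta=F/P$ is smooth up to the ends and satisfies
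\eqref{smooth}. So $\sigma$ is a smooth non-negative function on the closed fibre, with
$\Box\sigma-\sigma^2=-|r|^2\le0$. By the strong maximum principle it is positive everywhere.

\paragraph{Uniqueness.}
Let $F_1$ and $F_2$ be two solutions. Both vanish at $z_\pm$. If $F_1-F_2$ had a positive
maximum, then at that point $F_1'=F_2'$ and $F_1''\le F_2''$. The two solutions would have the
same positive value of $f_+f_-$ there. But $F''=2K-2f_+f_-/F$ then gives $F_1''>F_2''$. Hence
$F_1\le F_2$, and by symmetry $F_1=F_2$. Together with Lemma \ref{futaki}, this proves
Theorem \ref{thm1}. \qed

\medskip
The same proof applies to $Q^{1,1,1}$ with one mesonic and both baryonic fluxes. There $y_1$
and $y_2$ have independent constant terms, while $p_1=p_2=-\beta$ and
$\alpha_\pm=1/(1\pm\beta)$, so \eqref{convex} holds.

\subsection{The $SU(3)$-invariant horizons and their entropy}\label{sec:su3}

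Let us list all the solutions in the first family. By a translation and a rescaling we set
$z_\pm=\pm1$ and $y_1=q-\beta z$. The polytope is admissible exactly when
\be\label{range}
|\beta|<\min(1,q).
\ee
The baryonic K\"ahler modulus is $3(\lambda_1+\lambda_5)-2(\lambda_2+\lambda_3+\lambda_4)=6(q-1)$,
so $q=1$ is the mesonic twist. Write $Y_\pm=c\pm p$, $q_\pm=q\mp\beta$ and
$X_\pm=\alpha_\pm q_\pm$. The boundary conditions in \eqref{T} become
\be\label{Tsu3}
T(\pm1)=X_\pm^2Y_\pm,\qquad
T'(\pm1)=\mp2(1+\alpha_\pm)X_\pm Y_\pm\mp2\kappa X_\pm q_\pm-pX_\pm^2 .
\ee
The cubic $T$ exists if and only if
$2T'(\pm1)-T(1)+T(-1)=\int_{-1}^1(z\pm1)Q\,dz$. In that case the remaining moments of $\cE$
vanish by symmetry, so we have a critical point. The two conditions are linear:
\be
WY_\mp-B_\pm Y_\pm=\kappa C_\pm ,
\ee
where
\be
W=X_+^2+X_-^2-\tfrac43,\quad B_\pm=2X_\pm^2+4(1+\alpha_\pm)X_\pm+\tfrac83,\quad
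C_\pm=4X_\pm q_\pm+8q\mp\tfrac83\beta .
\ee
Their solution is
\be\label{sol}
(Y_-,\,Y_+,\,\kappa)\;\propto\;\left(WC_++B_+C_-,\ WC_-+B_-C_+,\ W^2-B_+B_-\right).
\ee

The first two entries are always positive. Indeed, $W>-\frac43$, $B_+>4X_++\frac83$,
$C_->8q+\frac83\beta>\frac{16}3q$ and $q_+<2q$. These give
\be
WC_++B_+C_->\tfrac{32}3\,qX_++\tfrac{32}3(q+\beta)>0,
\ee
and the second entry follows from $\beta\to-\beta$. Hence \emph{every} point of \eqref{range}
gives a solution, and there are no others. The horizon is hyperbolic, flat or spherical
according as $W^2-B_+B_-$ is negative, zero or positive.

The slices of $\cP$ have area $\frac92y_1^2$. Evaluating \eqref{flux} and \eqref{S}, and
writing $Z=X_+q_++X_-q_-+4q$, we obtain
\begin{align}
\n_1&=-\frac{2\alpha_+X_+Y_++\kappa X_+q_++pX_+^2}Z,\qquad
\n_5=-\frac{2\alpha_-X_-Y_-+\kappa X_-q_--pX_-^2}Z,\label{nsu3}\\
S&=\frac{4\sqrt2\,\pi N^{3/2}}{3Z^{3/2}}
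\left[X_+q_+Y_++X_-q_-Y_-+4qc-\tfrac43\beta p+\kappa\left(2q^2+\tfrac23\beta^2\right)\right].
\label{Ssu3}
\end{align}
The other fluxes are $\n_2=\n_3=\n_4=(\kappa-\n_1-\n_5)/3$. At $\beta=0$ we find $p=0$ and
\be\label{baryonic}
c=-\kappa\frac{q(q+2)}{2q+1},\quad \n_1+\n_5=\frac{3\kappa q}{(2q+1)(q+2)},\quad
S=\frac{8\pi}3(\g-1)N^{3/2}\frac{\sqrt q\,(q^2+2q+3)}{(2q+1)(q+2)^{3/2}} .
\ee
This is the baryonic result of \cite{KK}, whose scalar field is $v_1^2=3q/(q+2)$.

Rational $(q,\beta)$ in the hyperbolic region give quantized solutions for suitable $\g$ and
$N$. For example, $(q,\beta)=(2,\frac12)$ gives $(Y_-,Y_+,\kappa)=(179,561,-94)$. This is a
horizon of genus $48$ with $n=(0,0,144)$ and
\be
\n_a=\tfrac1{33}\left(-1197,-1820,-1820,-1820,3555\right),\qquad
S=\frac{10288\,\pi}{33\sqrt{11}}N^{3/2},
\ee
where $N$ is a multiple of $33$.

There are also infinitely many quantized spherical horizons, for which $\kappa=2$. Fix $q>1$.
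The quantity $W^2-B_+B_-$ is negative at $\beta=0$ and grows like $X_-^4$ as $\beta\to1$. Let
$\beta_0$ be its largest zero. At $\beta_0$ the first two entries of \eqref{sol} differ, because
for $\kappa=p=0$ equation \eqref{Tsu3} gives $T'(-1)>0>T'(1)$, although $T''>0$. Hence the
twisting $n_3=p+2\beta$ diverges as $\beta\downarrow\beta_0$. As $\beta\to1$ the first two
entries are $O(X_-^3)$, so $n_3\to2$. Using $\beta\to-\beta$ if necessary, every integer
$n_3\ge3$ occurs for every $q>1$.

It remains to make $\n_1$ rational. The map $(q,\beta)\mapsto(n_3/\kappa,\n_1/\kappa)$ is
rational, and its Jacobian is not identically zero by \eqref{baryonic} and \eqref{jac} below.
The zeros of the Jacobian form an algebraic curve, which has finite intersection with all but
finitely many level sets of $n_3/\kappa$. For all but finitely many integers $n_3$, the map is
therefore locally invertible at some point of the level set. Nearby points of the level set
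then have rational $\n_1$.

\section{Case II: horizons with generic magnetic fluxes}\label{sec:two}

We now keep only the torus symmetry and return to the three-dimensional polytope, with $P=y$.

\subsection{The linearized equation}

Under a variation $\delta u=v$, with $v$ smooth on $\cP$, we have
\be
\dot H=-Hv''H,\qquad\dot m^i[v]=-\frac{\partial_j(P\dot H^{ij})}{2P},\qquad
P\dot\sigma=\partial_i(P\dot m^i),
\ee
where $v''$ is the Hessian. Define $\mathcal Lv=-\dot\cE$. The following formula is the
analogue, for our weighted problem, of the positive quadratic form found in \cite{ALL}.

\begin{lemma}\label{lin}
For smooth functions $v$ and $\tilde v$ on $\cP$,
\be\label{form}
\int_\cP\tilde v\,\mathcal Lv\,P\,d^3x=\int_\cP\left[\sigma\,\mathrm{tr}\left(Hv''H\tilde v''\right)
+2u_{jk}\,\dot m^j[v]\,\dot m^k[\tilde v]\right]P\,d^3x .
\ee
If $\sigma>0$, the kernel of $\mathcal L$ consists exactly of the affine functions.
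\end{lemma}

\begin{proof}
Vary \eqref{div}. The antisymmetric tensor $P(\dot m^im^j-m^i\dot m^j)$ drops out of the double
divergence, and we are left with
\be
P\dot\cE=\partial_i\partial_j(P\sigma\dot H^{ij})+P\,\Box\dot\sigma
+2\partial_i\left(P\dot m^j\partial_jm^i\right).
\ee
By \eqref{bc}, $\dot H\nu_a=O(\ell_a)$ and $\nu_a\cdot\dot H\nu_a=O(\ell_a^2)$. The vector fields
$\partial_j(P\sigma\dot H^{ij})$ and $\dot m^i$ are therefore tangent to every facet. So is
$\dot m^j\partial_jm^i$, since $\nu_a\cdot m$ is constant on the facet. Integration by parts thus
produces no boundary terms:
\be
\int\tilde v\,\mathcal Lv\,P=\int P\sigma\,\mathrm{tr}(Hv''H\tilde v'')
+\int P\,\dot m^j[v]\left(\partial_j\Box\tilde v+2\tilde v_i\partial_jm^i\right).
\ee
Since $\Box\tilde v=H^{kl}\tilde v_{kl}-2m^i\tilde v_i$, the last bracket equals
$\partial_j(H^{kl}\tilde v_{kl})-2m^i\tilde v_{ij}$. This is $2u_{jk}\dot m^k[\tilde v]$, as one sees
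by expanding $\dot m^k$ and using the total symmetry of
$H^{ij}\partial_jH^{kl}=-H^{ij}H^{kr}H^{ls}u_{jrs}$ in $i,k,l$. This proves \eqref{form}. If
$\sigma>0$ and $\mathcal Lv=0$, taking $\tilde v=v$ gives $v''=0$.
\end{proof}

\subsection{Deforming the solution}

We now prove Theorem \ref{thm2}. Let $\zeta=(b,\lambda,c,n)$ denote the data, and let $\zeta_0$ be
realized. Since the polytope moves with $\zeta$, we work with K\"ahler potentials on $Y_7$.

The fibre is the quotient of $\{\mathsf z\in\mathbb C^d:\,|\mathsf z_a|^2=2\ell_a(x),\ x\in\cP\}$ by a fixed
subgroup of $U(1)^d$. It inherits from $\mathbb C^d$ the transverse K\"ahler structure with
$u=\frac12\sum_a\ell_a\log\ell_a$. These spaces form a smooth family of compact manifolds for
$\zeta$ near $\zeta_0$, and we trivialize this family equivariantly. All other toric metrics with
the same data are obtained, up to an equivariant diffeomorphism, by adding a smooth
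torus-invariant K\"ahler potential $\psi$. The two descriptions are related by a Legendre
transform, under which $\delta\psi=-\delta u$ \cite{toric}. Let $\psi_0$ be the potential of the
given solution.

Invariant functions are basic for every choice of R-symmetry vector. We can therefore use
fixed H\"older spaces $C^{k,\gamma}$ of invariant functions on $Y_7$. The moment map $x$, the
weight $y$ and the operator $\cE$ are smooth functions of $\zeta$ and of the derivatives of $\psi$
up to order six. Hence
\be
\Psi(\zeta,\psi,e)=\cE-e_0-e_ix^i,\qquad\psi\in C^{6,\gamma},\quad e\in\mathbb R^4,
\ee
is a smooth map into $C^{0,\gamma}$ near $(\zeta_0,\psi_0,0)$, and it vanishes at that point.

Because $\cE\equiv0$ there, its linearization is the same at fixed complex coordinates as at
fixed $x$. The derivative of $\Psi$ in $(\psi,e)$ is thus
\be\label{dPsi}
(\dot\psi,\dot e)\mapsto\mathcal L\dot\psi-\dot e_0-\dot e_ix^i .
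\ee
The leading term of $\mathcal L$ is $-\frac12\Box^3$. On invariant functions $\mathcal L$ therefore
agrees with an invariant elliptic operator on $Y_7$. By Lemma \ref{lin} it is symmetric, and its
kernel is the space of affine functions. The Fredholm alternative shows that \eqref{dPsi} is
surjective, with finite-dimensional kernel.

By the implicit function theorem, for every $\zeta$ near $\zeta_0$ there is a $\psi$ near $\psi_0$
for which $\cE$ is an affine function of $x$. This $\psi$ is smooth by elliptic regularity, and
$\sigma>0$ by continuity. If $\zeta$ is a critical point, Lemma \ref{futaki} says that $\cE$ is
also orthogonal to all affine functions. Hence $\cE=0$. \qed

\subsection{The range of fluxes}

Let us show that the resulting solutions fill an open set of fluxes on $M^{1,1,1}$. Take
$\kappa<0$. Near the solutions \eqref{baryonic} we can use translations and rescaling to set
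$\lambda_1=\lambda_5=-1$ and $\lambda_2=\lambda_3=\lambda_4=-q$.

The equations $D^2V=D^2V^i=0$ are linear in $(c,n)$. At $b=0$ the polytope $\cP(\lambda-t)$ is a
product and its first moments vanish. Its volume, and its second moments along the triangle
and along the interval, are positive multiples of
\be
I_0=(q+t)^2(1+t),\qquad I_\perp=(q+t)^4(1+t),\qquad I_\parallel=(q+t)^2(1+t)^3 .
\ee
The mixed second moments vanish. Each $I''(0)$ is positive, so the linear system is invertible,
and $(q,b)$ are local coordinates on the critical set.

By \eqref{db}, at first order in $b$ the equation $D^2V^i=0$ reads
$I''(0)\,n=[(c+\kappa t)I]'''(0)\,b$ in each block. Inserting $c$ from \eqref{baryonic}, we find
\be\label{jac}
n_{1,2}=\frac{3\kappa\,(q^2-1)}{(2q+1)(2q+3)}\,b_{1,2}+O(b^2),\qquad
n_3=-\frac{3\kappa\,(q-1)(q+1)^3}{(2q+1)(3q^2+6q+1)}\,b_3+O(b^2),
\ee
where the subscripts label the components of the three-vectors $n$ and $b$. The fluxes are
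determined by $n$ and $\n_1+\n_5$. By \eqref{baryonic}, the $q$-derivative of the latter at $b=0$
is a nonzero multiple of $1-q^2$. The map from critical points to fluxes is therefore a local
diffeomorphism at every baryonic solution with $q\ne1$.

A common positive rescaling of $(c,n,\kappa)$ does not change $\cE$, so only the ratios
$\n_a/\kappa$ matter. Theorem \ref{thm2} now gives an open subset $\mathcal U$ of the
four-dimensional space of these ratios, every point of which is realized. It contains the whole
segment
\be
n=0,\qquad0<(\n_1+\n_5)/\kappa<\tfrac13 .
\ee
At large genus, the number of integer flux vectors with $\n_a/\kappa\in\mathcal U$ grows at least
as a constant times $\g^4$. Each of them gives a regular, quantized solution of
eleven-dimensional supergravity.

Finally, let $Y_7$ be any smooth toric Sasaki--Einstein manifold, with Reeb vector $(1,b_*)$. Such
a metric exists for all smooth toric data \cite{FOW}. Its product with the hyperbolic metric is
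the universal twist. It has $\lambda_a=-1$, $p=0$, $c=-\kappa$ and $m=x$, so that $\sigma=2$ and
$\cE=0$. The first moments of $\cP$ vanish because $m$ is a divergence, and
$\cP(\lambda-t)=(1+t)\cP$. The linear system for $(c,p)$ thus has the invertible matrix
$\mathrm{diag}\left(6\,\mathrm{vol}(\cP),\,20\int x^ix^j\right)$.

Every $(b,\lambda)$ near $(b_*,-1)$ therefore determines a critical point, and Theorem \ref{thm2}
realizes it. Up to translations and rescaling this is a family with $d-1$ parameters. The ratios
$\n_a/\kappa$ are rational functions of $(b,\lambda)$ with rational coefficients. A dense subset of
the family is hence quantized for suitable $\g$ and $N$. This includes irregular $Y_7$, for which
the universal twist itself cannot be globally defined.

\section{Discussion}\label{sec:disc}

We have shown that the critical points of the entropy functional for $M^{1,1,1}$ are actual
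horizons in two families with non-abelian symmetry, and in a neighbourhood of these families
inside the full critical set. In the symmetric families the field equation integrates twice. The
only further obstruction is the sign of a cubic polynomial, and the convexity of the toric
diagram fixes this sign. In particular the mesonic entropy of \cite{KK} belongs to a smooth
solution whenever its K\"ahler class is admissible.

Our results have three limitations. First, we have not proved that every admissible critical
point with only torus symmetry is realized, and we have no estimate for the size of
$\mathcal U$. Theorem \ref{thm2} is the openness half of a continuity argument, and the other half
needs a priori estimates for \eqref{div}. Second, uniqueness was proved only within the
symmetric ansatz and at fixed $(b,\lambda,c)$. It does not hold at fixed fluxes, since the flux in
\eqref{baryonic} is invariant under $q\to1/q$. Third, we have constructed near-horizon geometries,
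and not the flows that would connect them to AdS$_4$.

It would be interesting to include a magnetic four-form, as in \cite{HMP}, and to replace
$\Sigma_\g$ by a spindle. In the latter case the base is no longer homogeneous, and the problem
has cohomogeneity at least two.

\appendix

\section{The double divergence}\label{app:div}

In this appendix we derive \eqref{div}. Put $k=K/P$. From $\partial_j(PH^{ij})=-2Pm^i$ and
\eqref{sigma},
\be
\partial_j\left[P(\sigma H^{ij}+m^im^j)\right]
=PH^{ij}\partial_j\sigma-P(\sigma+k)m^i+Pm^j\partial_jm^i .
\ee
The divergence of the first term is $P\,\Box\sigma$. For the other two we use
$\partial_im^i=\sigma-k-m\cdot\partial\log P$:
\begin{align}
P^{-1}\partial_i\left[P(\sigma+k)m^i\right]&=m\cdot\partial(\sigma+k)+\sigma^2-k^2,\\
P^{-1}\partial_i\left[Pm^j\partial_jm^i\right]&=\partial_im^j\partial_jm^i+m\cdot\partial(\sigma-k)
-m^im^j\partial_i\partial_j\log P .
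\end{align}
Moreover
\be
-2m\cdot\partial k-m^im^j\partial_i\partial_j\log P
=\sum_I\frac{2\kappa_I\,p_I\cdot m+(p_I\cdot m)^2}{y_I^2}
=\sum_Ir_I^2-\sum_I\frac{\kappa_I^2}{y_I^2}.
\ee
Adding the three contributions gives $P\left(\cE+k^2-\sum_I\kappa_I^2/y_I^2\right)=P\cE+Q$.

\section{Regularity at the ends of the interval}\label{app:reg}

Here we complete the proof of Theorem \ref{thm1}. By reflection it is enough to treat $z_-$,
which we place at $z=0$. Write $k=k_-$. Near $0$, both $P$ and $s$ are $z^k$ times smooth
positive functions. By \eqref{bounds}, $F$ is comparable to $z^{k+1}$. By Lemma \ref{ric}, $h_-$ is
$z^{k+1}$ times a smooth function. We also know that $0<f_\pm<2s$.

Differentiating $FP\sigma=f_+f_-$ and using \eqref{first} together with $F'=f_+-f_-$, we find
\be\label{dsig}
(P\sigma)'=P\sigma\,\frac{h_+}{f_+}-\frac{f_+h_-}F .
\ee
Since $h_+\ge0$ and $h_+=h_-+2s'\ge2s'$, we have $h_+/f_+\ge h_+/(2s)\ge s'/s$. Therefore, near $0$,
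\be
\left(\frac\sigma\mu\right)'=\left(\frac{P\sigma}s\right)'\ge-\frac{2h_-}F\ge-C
\ee
for some constant $C$. The function $\sigma/\mu+Cz$ is positive and non-decreasing, so it has a
finite limit at $0$. Thus $\sigma$ is continuous up to $z=0$.

It follows that $f_+f_-=O(z^{2k+1})$, while $f_++f_-=2s$ is comparable to $z^k$. So $f_+\ne f_-$
near $0$, and the smaller of the two is $O(z^{k+1})$. The smaller one cannot be $f_+$, since $F$
would then decrease from $F(0)=0$. Hence $f_-=O(z^{k+1})$.

Now suppose that $\sigma$ is $C^j$ up to $z=0$. We use the identity
\be
\int_0^zt^kG(t)\,dt=z^{k+1}\int_0^1t^kG(tz)\,dt,
\ee
in which the last integral is $C^j$ whenever $G$ is. Integrating $f_-'=P\sigma-h_-$ shows that
$f_-/z^{k+1}$ is $C^j$. Then $f_+/z^k$ and $F/z^{k+1}$ are $C^j$ and positive. With $f_+=2s-f_-$,
equation \eqref{dsig} becomes
\be
\sigma'=\sigma\,\frac{2P\mu'+h_-+f_-P'/P}{f_+}-\frac{f_+h_-}{FP}.
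\ee
In each fraction the powers of $z$ in the denominator are cancelled by the numerator, so the
right-hand side is $C^j$. Hence $\sigma$ is $C^{j+1}$. By induction $\sigma$ and $F/z^{k+1}$ are
smooth.

Finally, $F=2\int_0^z(s-f_-)$ gives $\Theta=F/P=2\alpha_-z/(k+1)+O(z^2)$. This is
\eqref{smooth}.

\end{document}
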